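\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tor}{\mathrm{tor}}

\title[The Hilbert property over abelian extensions]{The Hilbert property over abelian extensions and torsion fields, beyond abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
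We prove Hilbert's irreducibility theorem over the maximal abelian extension of a number field for all curves of genus two, for all double covers of projective space branched along a sextic, and for elliptic fibrations with a section over a rational base. In particular, every K3 surface $y^2=F_6(x_0,x_1,x_2)$ and every sextic double solid over $\Q$ has the Hilbert property over $\Q^{\ab}$, and also over the torsion field of any nonzero abelian variety over $\Q$. For Fermat hypersurfaces of any degree, for elliptic fibrations with $j=0,1728$, and for K3 surfaces of Picard rank one and degree $2m^2$, the theorem holds after a finite extension of the number field.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
In geometric language, Hilbert's irreducibility theorem says that projective space over a number field has the following property.

\begin{definition}[{\cite[\S3.1]{Serre}}]
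A normal variety $X$ over a field $K$ of characteristic zero has the \emph{Hilbert property} HP if $X(K)\smallsetminus\bigcup_i\pi_i(Y_i(K))$ is Zariski-dense whenever $\pi_i\colon Y_i\to X$ are finitely many covers (Definition~\ref{def:cover}) of degree at least $2$.
\end{definition}

Over a number field this is a severe condition. A smooth projective variety with HP is simply connected \cite{CZ}, which led Corvaja and Zannier to the \emph{weak Hilbert property} WHP, where only ramified covers are tested. By Faltings' theorem, curves of genus at least $2$ do not have even WHP. K3 surfaces, Fano varieties and elliptic surfaces over $\PP^1$ with a section are expected to have WHP over a suitable number field, but in each of these classes it is not known in general whether the rational points ever become dense. See \cite{FJsurvey} for a survey.

The maximal abelian extension $K^{\ab}$ of a number field $K$ is Hilbertian by a theorem of Kuyk \cite{Kuyk}, so it makes sense to ask which varieties have HP over $K^{\ab}$. The question is not easier for formal reasons: $X$ has more points over $K^{\ab}$, but so do its covers. Building on \cite{CDJLZ}, Bary-Soroker, Fehm and Petersen \cite{BFP} proved WHP over abelian extensions for abelian varieties all of whose nonzero quotients have infinite rank. For elliptic curves they obtained the following unconditional statement.

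\begin{theorem}[{\cite[Corollary 1.6, Theorem 1.7]{BFP}}]\label{thm:BFP}
An elliptic curve over $\Q$ has WHP over $\Q^{\ab}$, and over the field $\Q(A_{\tor})$ generated by the torsion points of a nonzero abelian variety $A$ over $\Q$.
\end{theorem}

Their method uses translations, and they raise the problem of treating other varieties. We do this for several classes of varieties without a group law, on which rational points are either scarce or out of reach.

\begin{theorem}\label{thm:main}
Let $K$ be a number field and let $X$ be one of the following $K$-varieties:
\begin{enumerate}[{\rm(a)}]
\item a smooth projective geometrically integral curve of genus $2$;
\item a double cover $y^2=F(x_0,\dots,x_n)$ of $\PP^n$, where $n\geq2$ and $F$ is a squarefree sextic form;
\item a normal model of an elliptic fibration $y^2=x^3+a(t)x+b(t)$, where $n\geq 1$ and $a,b\in K(t_1,\dots,t_n)$ satisfy $ab(4a^3+27b^2)\neq0$.
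\end{enumerate}
Then $X_{K^{\ab}}$ has HP.
\end{theorem}

No extension of $K$ is needed, and $X(K)$ may be empty. Part (b) contains the K3 surfaces of degree $2$, whatever their Picard rank, and the sextic double solids. In (c) the degrees of $a$ and $b$ are arbitrary, so it contains elliptic surfaces of any geometric genus and elliptic Calabi--Yau varieties of any dimension. To our knowledge, no curve of genus at least $2$ and no K3 surface of geometric Picard rank one was known to have even WHP over $\Q^{\ab}$.

When $K$ contains suitable roots of unity we also reach curves of arbitrarily large genus and hypersurfaces of arbitrarily large degree.

\begin{theorem}\label{thm:fermat}
Let $N\geq2$, let $m_1,\dots,m_N\in\Z^N$ be linearly independent, and let $d$ be the exponent of $\Z^N/\langle m_1,\dots,m_N\rangle$. Let $K$ be a number field containing $\mu_d$, let $B\subseteq\mathbb{A}^n_K$ be nonempty and open, $n\geq0$, and let $a_0,\dots,a_N$ be units on $B$. Then the hypersurface
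$$
 a_0(t)+a_1(t)x^{m_1}+\dots+a_N(t)x^{m_N}=0
$$
in $B\times\Gm^N$ has HP over $K^{\ab}$.
\end{theorem}

\begin{corollary}\label{cor:fermat}
\begin{enumerate}[{\rm(a)}]
\item For all $d\geq1$ and $N\geq2$, the Fermat hypersurface $x_0^d+\dots+x_N^d=0$ has HP over $\Q(\mu_d)^{\ab}$.
\item If $\mu_{12}\subseteq K$, then every normal elliptic fibration with a section over a $K$-rational variety of positive dimension has HP over $K^{\ab}$.
\end{enumerate}
\end{corollary}

Among K3 surfaces, the method applies to infinitely many further $19$-dimensional families.

\begin{theorem}\label{thm:K3}
Let $S$ be a K3 surface over a number field $K_0$, of geometric Picard rank one and of degree $2m^2$ for an integer $m\geq1$. Then $S_{K^{\ab}}$ has HP for some finite extension $K/K_0$.
\end{theorem}

Our last result concerns torsion fields.

\begin{theorem}\label{thm:tor}
Let $X$ be a variety over $\Q$ as in Theorem~\ref{thm:main}, and let $A$ be an abelian variety over a number field $k$. Then $X_L$ has HP for every subfield $L$ of $k(A_{\tor})$ that contains the square roots of all rational numbers. In particular, if $A\neq0$, then $X$ has HP over $k(A_{\tor})$.
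\end{theorem}

Since HP is stable under products \cite[Corollary 3.4]{BFP14}, there are varieties of general type of every dimension with HP over $\Q^{\ab}$ and $\Q(A_{\tor})$. Taking constant coefficients in (c), one also sees that Theorem~\ref{thm:BFP} holds with HP in place of WHP, cf.~\cite[Question 1.8]{BFP}.

All these theorems come from one principle: HP for $X$ over $K^{\ab}$ follows from Hilbert irreducibility \emph{over $K$} on a quotient of $X\times X$ by an abelian group that exchanges the two factors (Proposition~\ref{prop:transfer}). Its proof is a short commutator computation in the tradition of \cite{Kuyk}, \cite{Haran} and \cite[\S4]{BFP}. It is useful because the quotient can be rational, or close to an abelian variety, even when $X$ is of general type. For genus $2$ the quotient is a Kummer surface, and its Hilbert property is a theorem of Gvirtz-Chen and Huang \cite{GH}. In the other cases we prove what is needed. Hilbert irreducibility for algebraic points on curves is studied from a different angle in \cite{KN}.

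We do not settle the question of Frey and Jarden \cite{FreyJarden} on which the results of \cite{BFP} for general abelian varieties depend. Nor does the method cover general curves of genus at least $3$, or all K3 surfaces.

\begin{question}
Does every K3 surface over a number field have HP over $K^{\ab}$ for some number field $K$?
\end{question}

Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:strategy} explains the approach and proves the general principle. Theorems~\ref{thm:main}, \ref{thm:fermat} and \ref{thm:K3} are proved in Section~\ref{sec:abelian}, and Theorem~\ref{thm:tor} in Section~\ref{sec:tor}.

\section{Definitions and preliminaries}\label{sec:prelim}

\noindent
From now on $K$ is a number field. Its algebraic extensions are taken in a fixed algebraic closure $\bar K\subseteq\mathbb{C}$, and $\Gal(M)=\Gal(\bar K/M)$. We write $K^{[e]}$ for the maximal abelian extension of $K$ of exponent dividing $e$. Note that $K^{[e]}\subseteq M^{\ab}\subseteq M'^{\ab}$ whenever $K\subseteq M\subseteq M'$.

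\begin{definition}\label{def:cover}
A \emph{variety} is an integral separated scheme of finite type over a field. A \emph{cover} is a finite surjective morphism between normal varieties. A subset of $X(K)$ is \emph{thin} if, up to a subset that is not Zariski-dense, it is contained in a finite union of sets $\pi_i(Y_i(K))$ with covers $\pi_i\colon Y_i\to X$ of degree at least $2$.
\end{definition}

We do not require $Y_i$ to be geometrically integral. Thus, for $M/K$ finite, a cover of $X_M$ is also a cover of $X$. The Hilbert property is a birational invariant of normal varieties, and $K$-rational varieties have it by Hilbert's theorem.

\begin{lemma}\label{lem:integral}
Let $W$ be a normal $K$-variety with HP, and let $Z_1,\dots,Z_r$ be covers of $W$. Then the set of $w\in W(K)$ above which all $Z_i$ have integral fibers is Zariski-dense.
\end{lemma}

\begin{proof}
Choose a Galois cover $Z\to W$, with group $\Gamma$, that dominates all $Z_i$. If $w$ lies outside the branch locus and lifts to a $K$-point of $Z/\Gamma'$ for no proper subgroup $\Gamma'$, then the decomposition group above $w$ is $\Gamma$.
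\end{proof}

If $Z\to W_M$ is a cover and its fiber above $w\in W(K)$ is integral, then $\Gal(M)$ acts transitively on the $\bar K$-points of the $M$-variety $Z$ that lie above $w$.

\begin{theorem}[{\cite[Theorem 1.1]{BFP14}}]\label{thm:fibration}
Let $W\to T$ be a dominant morphism of normal geometrically integral $K$-varieties. If the set of $t\in T(K)$ for which $W_t$ is a geometrically integral variety with HP is not thin, then $W$ has HP.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{CDJLZ}}]\label{thm:CDJLZ}
Let $A$ be an abelian variety over a number field $M$, let $\Omega\leq A(M)$ be a Zariski-dense subgroup, and let $Z\to A$ be a cover without nontrivial \'etale subcovers. Then the fiber $Z_c$ is integral for all $c$ in some coset of a subgroup of finite index in $\Omega$.
\end{theorem}

\begin{remark}\label{rem:stab}
The hypothesis on $Z\to A$ holds if $Z$ is geometrically integral and the cover is Galois with a group that is generated by stabilizers of points of $Z(\bar K)$. Indeed, the subgroup belonging to an \'etale subcover contains all these stabilizers.
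\end{remark}

\begin{theorem}[\cite{GH}]\label{thm:GH}
If $J$ is the Jacobian of a curve of genus $2$ over $K$, then the Kummer surface $J/\{\pm1\}$ has HP over $K$.
\end{theorem}

\begin{theorem}[{N\'eron, Serre, see \cite[\S\S10.6, 11.1]{SerreMW}}]\label{thm:specialization}
Let $\mathcal{A}$ be an abelian scheme over a nonempty open subset $T$ of $\PP^n_K$. For $t\in T(K)$ outside a thin set, the specialization map $\mathcal{A}(K(T))\to\mathcal{A}_t(K)$ is injective, and $\mathcal{A}_t$ has the same geometric endomorphism algebra as the generic fiber.
\end{theorem}

The second assertion follows, by Faltings' theorem on endomorphisms, from the fact that for a fixed prime $\ell$ the $\ell$-adic Galois image is preserved outside a thin set.

\section{Strategy of proof}\label{sec:strategy}

\noindent
To handle all the fields of the introduction at once, we prove a sharper irreducibility statement. In this section $X$ is a normal, geometrically integral, quasi-projective $K$-variety of positive dimension.

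\begin{definition}
We say that $X$ satisfies $(\mathrm{H}_e)$ if, for every finite extension $M/K$, every cover $\pi\colon Y\to X_M$ with $Y$ geometrically integral over $M$, and every nonempty open $U\subseteq X$, there is $x\in U(K^{[e]})$ such that $\Gal(M^{\ab})$ acts transitively on $\pi^{-1}(x)\subseteq Y(\bar K)$.
\end{definition}

In checking $(\mathrm{H}_e)$ we may enlarge $M$ and replace $Y$ by a geometrically integral cover of $Y$.

\begin{lemma}\label{lem:reduction}
Suppose that $X$ satisfies $(\mathrm{H}_e)$. Let $K^{[e]}\subseteq L\subseteq\bar K$ be a field with the following property.
\begin{itemize}
\item[$(*)$] For every finite subextension $K_1/K$ of $L/K$ and every $r\geq1$, there is a finite extension $M/K_1$ such that $M^{\ab}$ contains every $\alpha\in L$ whose Galois closure over $K_1$ has a group of exponent dividing $r$.
\end{itemize}
Then $X_L$ has HP. In particular, $X_{K^{\ab}}$ has HP.
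\end{lemma}

\begin{proof}
Let $\pi_i\colon Y_i\to X_L$ be finitely many covers of degree at least $2$, and let $U\subseteq X_L$ be nonempty and open. A normal $L$-variety with an $L$-point is geometrically integral, so we may assume that all $Y_i$ are. They descend to a finite subextension $K_1/K$ of $L/K$. After shrinking $U$ we may assume that it is defined over $K$ and that all $\pi_i$ are \'etale over it.

Let $\delta=\max_i\deg\pi_i$, and let $M$ be given by $(*)$ for $r=e\cdot\delta!$. Enlarge $M$ so that there is a geometrically integral cover $Y\to X_M$ that factors through each $(Y_i)_M$, and let $x\in U(K^{[e]})$ be given by $(\mathrm{H}_e)$. Then $\Gal(M^{\ab})$ is transitive on each $\pi_i^{-1}(x)$, and this set has at least two elements.

Suppose that $y\in Y_i(L)$ lies above $x$. The extension $K_1(x)/K_1$ is abelian of exponent dividing $e$, and $\Gal(K_1(x))$ preserves the fiber of $\pi_i$ above each conjugate of $x$. These fibers have at most $\delta$ points. So the Galois closure of $K_1(y)/K_1$ has exponent dividing $r$, and $y$ is defined over $M^{\ab}$, a contradiction.

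For $L=K^{\ab}$, condition $(*)$ holds with $M=K_1$.
\end{proof}

To see where the difficulty lies, consider a curve $y^2=f(x)$. It has infinitely many quadratic points, namely those with $x\in K$. But these form a thin set over $K^{\ab}$, because all of them lift to the cover obtained by adjoining $\sqrt{g(x)}$, for any $g\in K(x)$. The reason is that such a point determines its conjugate algebraically. We therefore look for points that are \emph{independent} of one of their conjugates, in the following sense.

\begin{lemma}\label{lem:commutator}
Let $\pi\colon Y\to X_M$ be a cover and let $x,x'\in X(M^{\ab})$. Assume that
$$
 \big(\pi^{-1}(x)\times\pi^{-1}(x')\big)\;\cup\;\big(\pi^{-1}(x')\times\pi^{-1}(x)\big)
$$
is contained in one $\Gal(M)$-orbit on $Y(\bar K)\times Y(\bar K)$. Then $\Gal(M^{\ab})$ is transitive on $\pi^{-1}(x)$.
\end{lemma}

\begin{proof}
Let $y,y_1\in\pi^{-1}(x)$ and $y'\in\pi^{-1}(x')$. Choose $\sigma,\tau\in\Gal(M)$ with $\sigma(y,y')=(y_1,y')$ and $\tau(y,y')=(y',y)$. Then
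$$
 \sigma\tau\sigma^{-1}\tau^{-1}(y)=\sigma\tau\sigma^{-1}(y')=\sigma\tau(y')=\sigma(y)=y_1,
$$
and this commutator lies in $\Gal(M^{\ab})$.
\end{proof}

Let $G$ be a finite abelian group of $K$-automorphisms of $X$. Its diagonal action on $X\times X$ commutes with the involution $\theta(x,x')=(x',x)$. So the abelian group $V=G\times\langle\theta\rangle$ acts faithfully on $X\times X$, and we put
$$
 W(X,G)=(X\times X)/V .
$$

\begin{proposition}\label{prop:transfer}
If $W(X,G)$ has HP over $K$, then $X$ satisfies $(\mathrm{H}_e)$, where $e$ is the exponent of $V$.
\end{proposition}

\begin{proof}
Let $M$, $\pi\colon Y\to X_M$ and $U$ be given, and write $W=W(X,G)$. Since $Y$ is normal and geometrically integral, $Y\times_MY\to W$ is a cover. By Lemma~\ref{lem:integral} there is $w\in W(K)$ above which this cover has an integral fiber, and whose preimage in $X\times X$ is a free $V$-orbit contained in $U\times U$. Let $(x,x')$ be a point of this orbit. The action of $\Gal(K)$ on the orbit commutes with $V$, so it is given by a homomorphism $\Gal(K)\to V$. Hence $x$ and $x'$ are defined over $K^{[e]}$. Both $(x,x')$ and $(x',x)$ lie above $w$, so Lemma~\ref{lem:commutator} applies.
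\end{proof}

It remains to study the quotient. It is rational for the hypersurfaces of Theorem~\ref{thm:fermat}, a Kummer surface for curves of genus $2$, and fibered in Kummer surfaces for elliptic fibrations. For the K3 surfaces of Theorem~\ref{thm:K3} it is fibered in abelian surfaces, and there we apply Lemma~\ref{lem:commutator} directly.

\section{Abelian extensions}\label{sec:abelian}

\noindent
We begin with the case in which the quotient is rational.

\begin{proof}[Proof of Theorem \ref{thm:fermat}]
Let $X$ be the hypersurface, and let $G$ be the kernel of the isogeny
$$
 \varphi\colon\Gm^N\to\Gm^N,\qquad x\mapsto z=(x^{m_1},\dots,x^{m_N}).
$$
As $\mu_d\subseteq K$, this is a group of $K$-automorphisms of $X$. Moreover, $X$ is a $G$-torsor over the subvariety $\Lambda\subseteq B\times\Gm^N$ defined by $a_0+\sum_ja_jz_j=0$. In particular $X$ is smooth. On the closure of $\Lambda$ in $B\times\mathbb{A}^N$, each $z_j$ has a simple zero along a prime divisor on which no other $z_k$ vanishes identically. So for every prime $\ell$ the $z_j$ are multiplicatively independent modulo $\ell$-th powers in $\bar K(\Lambda)$, and $X$ is geometrically integral.

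The map $(x,x')\mapsto(u,z)=(x'/x,\varphi(x))$ identifies $(\Gm^N\times\Gm^N)/G$ with $\Gm^N\times\Gm^N$. In these coordinates $(X\times X)/G$ is given by
\begin{equation}\label{eq:linear}
 \sum_{j=1}^Na_j(t)\,z_j=-a_0(t),\qquad\sum_{j=1}^Na_j(t')\,u^{m_j}z_j=-a_0(t'),
\end{equation}
and $\theta$ acts by $(t,t',u,z)\mapsto(t',t,u^{-1},\varphi(u)z)$. The equations \eqref{eq:linear} are linear in $z$. Their left hand sides are independent at a general point of $(X\times X)/G$, because $a_1z_1/a_2z_2$ is nonconstant on $\Lambda$. Thus $(X\times X)/G$ is birational to a bundle of affine spaces of dimension $N-2$ over an open subset of $T=B\times B\times\Gm^N$. The involution $\theta$ acts faithfully on $T$, and by affine maps between the fibers. By Hilbert's Theorem 90, $W(X,G)$ is birational to $T/\langle\theta\rangle\times\mathbb{A}^{N-2}$.

In the coordinates $t_i+t_i'$, $t_i-t_i'$ and $(u_j-1)/(u_j+1)$ on $T$, the involution acts by changes of sign. So $T/\langle\theta\rangle$ is $K$-rational, and so is $W(X,G)$. We conclude by Proposition~\ref{prop:transfer} and Lemma~\ref{lem:reduction}.
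\end{proof}

Next we turn to curves of genus $2$ and sextic double covers.

\begin{proposition}\label{prop:sextic}
The varieties in Theorem~\ref{thm:main}(a) and (b) satisfy $(\mathrm{H}_2)$.
\end{proposition}

\begin{proof}
Let $C$ be a curve of genus $2$, with Jacobian $J$, canonical class $K_C$ and hyperelliptic involution $\iota$. The map $(P,P')\mapsto[P+P'-K_C]$ induces a birational map from $(C\times C)/\langle\theta\rangle$ to $J$, under which $\iota$ corresponds to $-1$. So $W(C,\langle\iota\rangle)$ is birational to $J/\{\pm1\}$, and $C$ satisfies $(\mathrm{H}_2)$ by Theorem~\ref{thm:GH} and Proposition~\ref{prop:transfer}.

Now let $X\to\PP^n$ be as in (b). It is normal and geometrically integral since $F$ is squarefree. Let $M$, $Y\to X_M$ and $U$ be given. We apply Bertini's theorems to the finite morphisms $X\to\PP^n$ and $Y\to\PP^n_M$. For a general line $\lambda\subseteq\PP^n$, the preimage $X_\lambda$ is a smooth curve of genus $2$ that meets $U$, and the preimage $Y_\lambda$ is normal and geometrically integral. We can take $\lambda$ defined over $K$, since $K$-points are dense in the Grassmannian. Then $(\mathrm{H}_2)$ for $X_\lambda$, applied to $Y_\lambda\to(X_\lambda)_M$, gives the required point.
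\end{proof}

For elliptic fibrations we need HP for another family of Kummer surfaces. The following criterion is in the spirit of \cite{GH}, where rational curves are used for the same purpose. See also \cite{Demeio} for products of elliptic curves.

\begin{lemma}\label{lem:kummer}
Let $A$ be a nonzero abelian variety over $K$. Let $D$ be a smooth projective geometrically integral curve over $K$ with an involution $\iota$ such that $D/\langle\iota\rangle\cong\PP^1_K$. Let $\psi\colon D\to A$ be a $K$-morphism with $\psi\circ\iota=-\psi$ such that
$$
 \psi_*\colon H_1(D(\mathbb{C}),\Z)\to H_1(A(\mathbb{C}),\Z)
$$
is surjective. Then $W=A/\{\pm1\}$ has HP over $K$.
\end{lemma}

\begin{proof}
Any finitely many covers of $W$ are dominated by a composition $Z\to A_M\to W$, where $M/K$ is finite and $Z\to A_M$ is a geometrically integral Galois cover. It suffices to find a dense set of $w\in W(K)$ such that $\Gal(M)$ is transitive on the points of $Z$ above $w$. We are free to enlarge $M$ and $Z$.

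Working over $\bar K$, let $I$ be the normal subgroup of $\Gal(Z/A)$ generated by the stabilizers of points. Then $Z/I\to A$ is \'etale, so by the Serre--Lang theorem the multiplication $[n]$ factors through it for some $n\geq1$. A connected component of $Z\times_{Z/I}A$ is finite and \'etale over $Z$, hence maps onto $Z$. It is therefore preserved by all point stabilizers, hence by $I$. So $Z\times_{Z/I}A$ is connected, and we replace $Z$ by it. After enlarging $M$, we may thus assume that $Z\to A_M$ factors as
$$
 Z\xrightarrow{\ \rho\ }A_M\xrightarrow{\ [n]\ }A_M,
$$
with $\rho$ as in Remark~\ref{rem:stab}. We may also assume that all endomorphisms of $A_{\bar K}$ are defined over $M$.

We use the surjectivity of $\psi_*$ in two ways. First, the pullback $D_n\to D$ of $[n]$ along $\psi$ is geometrically integral. Second, $\alpha\mapsto\alpha\circ\psi$ embeds $\mathrm{End}(A_M)$ into the group of $M(\PP^1)$-points of the quadratic twist of $A$ by $D\to\PP^1$. Apply Theorem~\ref{thm:specialization} over $M$ to this twist. Then apply Lemma~\ref{lem:integral} to $(D_n)_M\to\PP^1_K$ and to the covers that define the exceptional thin set. We obtain a point of $\PP^1(K)$ whose two preimages in $D$ map to points $\pm Q\in A(\bar K)$ such that
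\begin{enumerate}[(i)]
\item $\sigma(Q)=\pm Q$ for all $\sigma\in\Gal(K)$;
\item $\Gal(M)$ is transitive on $[n]^{-1}\{Q,-Q\}$;
\item no nonzero endomorphism of $A_{\bar K}$ kills $Q$.
\end{enumerate}
By (iii) and Poincar\'e reducibility, $\Z Q$ is Zariski-dense in $A$.

Choose $R$ with $nR=Q$ and put $M'=M(R)$. We apply Theorem~\ref{thm:CDJLZ} over $M'$ to $\Omega=\Z Q$ and to $\rho$ composed with the translation by $-R$. This gives an infinite arithmetic progression of integers $k$ for which $\Gal(M')$ is transitive on $\rho^{-1}(R+kQ)$. For such $k$ put $Q_k=(1+nk)Q=n(R+kQ)$. Multiplication by $1+nk$ is a Galois-equivariant bijection
$$
 [n]^{-1}\{Q,-Q\}\longrightarrow[n]^{-1}\{Q_k,-Q_k\}.
$$
So $\Gal(M)$ is transitive on the target by (ii). The stabilizer of $R+kQ$ contains $\Gal(M')$, and it follows that $\Gal(M)$ is transitive on the points of $Z$ above $\{Q_k,-Q_k\}$. By (i) the images of the $Q_k$ in $W$ are $K$-rational, and they are Zariski-dense.
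\end{proof}

The curve in the next proof goes back to Kuwata and Wang \cite{KW}. Elliptic curves over quadratic fields with $j\neq0,1728$ were shown to have infinite rank over $\Q^{\ab}$ by Im and Larsen \cite{IL}. What we need in addition is the surjectivity on homology.

\begin{lemma}\label{lem:res}
Let $F/K$ be a quadratic extension, let $E\colon y^2=x^3+ax+b$ be an elliptic curve over $F$ with $ab\neq0$, and let $A=\mathrm{Res}_{F/K}E$. Then $A/\{\pm1\}$ has HP over $K$.
\end{lemma}

\begin{proof}
Write $f(x)=x^3+ax+b$, and denote conjugates over $K$ by a tilde, so that $A_F=E\times\tilde E$. Let $s$ be a variable and put
$$
 v=s^2,\qquad\xi=\frac{\tilde b-bv^3}{v(av^2-\tilde a)} .
$$
Direct computation gives
\begin{equation}\label{eq:identities}
 \tilde f(v\xi)=v^3f(\xi),\qquad\xi-e=\frac{\tilde f(ev)}{v(av^2-\tilde a)}\quad\text{for every root $e$ of $f$.}
\end{equation}
As $\tilde b\neq0$, at most one of the two roots of $av^2-\tilde a$ is a root of $\tilde b-bv^3$. This leaves two cases, in which we regard $\xi$ as a function of $s$.
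\begin{enumerate}[(I)]
\item There is no common root. Then $\xi$ has degree $6$ and four simple poles.
\item There is a common root $v_0$. Then $\xi$ has degree $4$ and two simple poles, and the roots of $\tilde f$ are $v_0$ times those of $f$.
\end{enumerate}
In both cases $f(\xi)$ has a pole of order $3$. So $y^2=f(\xi)$ defines a geometrically integral curve. Let $D_F$ be its smooth projective model and $\iota$ the involution $y\mapsto-y$. By \eqref{eq:identities} there is a morphism
$$
 \psi=(P,\tilde P)\colon D_F\to E\times\tilde E,\qquad P=(\xi,y),\quad\tilde P=(v\xi,s^3y),
$$
and $\psi\circ\iota=-\psi$. Extend the conjugation of $F/K$ to $F(s,y)$ by $s\mapsto s^{-1}$ and $y\mapsto s^3y$. This sends $\xi$ to $v\xi$, so it is a well-defined involution. It commutes with $\iota$ and exchanges $P$ and $\tilde P$. Hence $\psi$ descends to a $K$-morphism $D\to A$. The quotient $D/\langle\iota\rangle$ has genus $0$ and the $K$-point $s=1$, so it is $\PP^1_K$. By Lemma~\ref{lem:kummer} it remains to show that $\psi_*$ is surjective modulo every prime $\ell$. We work over $\mathbb{C}$.

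A simple pole of $\xi$ gives a fixed point $o\in D$ of $\iota$ with $\psi(o)=0$. If $\psi$, $P$ or $\tilde P$ lifts through an isogeny, we choose the lift $\psi_1$ with $\psi_1(o)=0$. Then $\psi_1\circ\iota=-\psi_1$, because $\psi_1\circ\iota+\psi_1$ takes values in the finite kernel and vanishes at $o$.

\emph{The case $\ell=2$.} Let $e_1,e_2,e_3$ and $\tilde e_1,\tilde e_2,\tilde e_3$ be the roots of $f$ and $\tilde f$, numbered so that $\tilde e_j=v_0e_j$ in case (II). They are nonzero. Let $T_i\in E$ and $\tilde T_j\in\tilde E$ be the corresponding points of order $2$. For $i\neq j$, the value $v=\tilde e_j/e_i$ is a simple zero of $\tilde f(e_iv)$. It is not a root of $av^2-\tilde a$, since otherwise it would also be a root of $\tilde b-bv^3$, hence equal to $v_0$, forcing $i=j$. By \eqref{eq:identities} it therefore gives a fixed point of $\iota$ with image $(T_i,\tilde T_j)$. These six images generate $A[2]$: for example, $(T_1,\tilde T_2)+(T_1,\tilde T_3)=(0,\tilde T_1)$. If $\psi_*$ were not surjective modulo $2$, then $\psi$ would lift through an isogeny $A_1\to A$ of degree $2$. The lift would send all fixed points of $\iota$ into $A_1[2]$, whose image in $A[2]$ has index $2$. This is a contradiction.

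\emph{The case of odd $\ell$.} The automorphism $(s,y)\mapsto(-s,y)$ of $D$ sends $(P,\tilde P)$ to $(P,-\tilde P)$. So the image of $\psi_*$ modulo $\ell$ is the direct sum of the images of $P_*$ and $\tilde P_*$. By symmetry it suffices to treat $P$. If $P_*$ is not surjective modulo $\ell$, then $P$ lifts through an isogeny $E_1\to E$ of degree $\ell$. Passing to quotients by the involutions, we see that $\xi$ factors through $E_1/\{\pm1\}\to E/\{\pm1\}=\PP^1$. This map has degree $\ell$ and only one simple pole. So $\xi$ has at most $\deg(\xi)/\ell\leq\deg(\xi)/3$ simple poles, which contradicts both (I) and (II).
\end{proof}

\begin{proposition}\label{prop:elliptic}
Let $a,b$ be as in Theorem~\ref{thm:main}(c), and let $B\subseteq\mathbb{A}^n_K$ be a nonempty open set on which $a$, $b$ and $4a^3+27b^2$ are units. Then the elliptic scheme $\mathcal{E}\to B$ given by $y^2=x^3+ax+b$ satisfies $(\mathrm{H}_2)$.
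\end{proposition}

\begin{proof}
Consider the morphism $W(\mathcal{E},\{\pm1\})\to T=(B\times B)/\langle\theta\rangle$. The base is $K$-rational, as in the proof of Theorem~\ref{thm:fermat}. Outside the thin set that comes from $(B\times B)(K)$, a $K$-point of $T$ is a pair of conjugate points $t\neq\tilde t$ over a quadratic extension $F/K$. The fiber above it is $(\mathrm{Res}_{F/K}\mathcal{E}_t)/\{\pm1\}$, which has HP by Lemma~\ref{lem:res}. So $W(\mathcal{E},\{\pm1\})$ has HP by Theorem~\ref{thm:fibration}, and Proposition~\ref{prop:transfer} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Propositions~\ref{prop:sextic} and \ref{prop:elliptic} with Lemma~\ref{lem:reduction} and the birational invariance of HP.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fermat}]
Part (a) is the case $x^{m_j}=x_j^d$ of Theorem~\ref{thm:fermat}. In (b), the fibrations not covered by Theorem~\ref{thm:main}(c) are birational to $y^2-x^3-b(t)=0$ or to $x^{-1}y^2-x^2-a(t)=0$. Theorem~\ref{thm:fermat} applies to these with $d=6$ and $d=4$ respectively.
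\end{proof}

Finally, let $S$ be a K3 surface with $\mathrm{Pic}(S_{\bar K})=\Z H$, where $H$ is ample, $H^2=2m^2$ and $m\geq2$. Its Hilbert square $W=S^{[2]}$ is smooth and geometrically simply connected, and $\mathrm{Pic}(W_{\bar K})=\Z H\oplus\Z\delta$, where $2\delta$ is the class of the divisor of nonreduced subschemes. The Beauville--Bogomolov form satisfies $q(H)=2m^2$, $q(\delta)=-2$ and $q(H,\delta)=0$.

By Sawon \cite{Sawon}, see also Markushevich \cite{Markushevich}, there is a Lagrangian fibration $f\colon W_{\bar K}\to\PP^2$ whose general fibers are isomorphic to the Jacobians of the preimages of lines in a double plane with smooth sextic branch curve. The class $f^*\mathcal{O}(1)$ is nef and isotropic, hence a positive multiple of $\eta=H-m\delta$. A generic line section of a smooth plane sextic has Galois group $S_6$, so the geometric generic fiber of $f$ has endomorphism ring $\Z$ by \cite[Theorem 2.1]{Zarhin}.

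Results of the following kind go back to Hassett and Tschinkel \cite{HT}, see also \cite{Gong}. We include a proof of the form that we need.

\begin{lemma}\label{lem:dense}
After a finite extension of $K$, the fibration $f$ is defined over $K$, and for a Zariski-dense set of $b\in\PP^2(K)$ the fiber $W_b$ is an abelian surface with dense $K$-points.
\end{lemma}

\begin{proof}
We first work over $\bar K$. Let $W^\circ\to B^\circ$ be the restriction of $f$ to the open set of $\PP^2$ over which it is smooth, and let $\mathcal{A}\to B^\circ$ be its relative Albanese variety. The square of an ample class gives a zero-cycle class $c$ on each fiber, of degree $N>0$ say. The map $z\mapsto Nz-c$ defines a finite \'etale morphism $\alpha\colon W^\circ\to\mathcal{A}$. Hence $\alpha^{-1}(\mathcal{A}[k])$ is a smooth surface for every $k\geq1$.

The surface $S$ contains infinitely many rational curves \cite{CGL}. Take two of them, $R_2\neq R_3$, and a point $p_0\in R_2\cap R_3$, which exists because the Picard rank is one. The subschemes containing $p_0$ form a copy of the blow-up of $S$ at $p_0$. On it $\eta$ has self-intersection $2m^2-m^2>0$, so it dominates $\PP^2$. We can therefore choose a third rational curve $R_1$ and a point $p\in R_1$, $p\neq p_0$, with $\{p,p_0\}\in W^\circ$.

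For $j=2,3$ let $\Sigma_j\subseteq W$ be the closure of the image of $R_1\times R_j$. On the normalization $\PP^1\times\PP^1$ of $R_1\times R_j$, the diagonal of $S\times S$ pulls back to a finite local complete intersection of length $R_1\cdot R_j$. Blowing it up resolves the map to $W$, and $\delta$ pulls back to the exceptional divisor. Writing $R_i\sim k_iH$, we find that the pullback of $\eta$ has self-intersection
$$
 2(H\cdot R_1)(H\cdot R_j)-m^2(R_1\cdot R_j)=6k_1k_jm^4>0 .
$$
So $\Sigma_2$ and $\Sigma_3$ dominate $\PP^2$. They are distinct and meet at $\{p,p_0\}\in W^\circ$, so they cannot both be components of a smooth surface $\alpha^{-1}(\mathcal{A}[k])$. Thus $\alpha$ sends the generic point of one of them to a point of infinite order.

Enlarge $K$ so that $f$, $\alpha$ and the corresponding map $\PP^1\times\PP^1\dashrightarrow\Sigma_j$ are defined over $K$, and apply Theorem~\ref{thm:specialization} to the pullback of $\mathcal{A}$. We obtain a dense set of $z\in\Sigma_j(K)$ such that, for $b=f(z)$, the surface $\mathcal{A}_b$ is geometrically simple and $\alpha(z)$ has infinite order. Then $\mathcal{A}_b(K)$ is dense, and $W_b\cong\mathcal{A}_b$ because $W_b$ has a $K$-point.
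\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K3}]
For $m=1$ the surface becomes a sextic double plane over a finite extension, and Theorem~\ref{thm:main}(b) applies. Let $m\geq2$ and let $K$ be as in Lemma~\ref{lem:dense}. By Lemma~\ref{lem:reduction} it suffices to verify $(\mathrm{H}_2)$. Let $M$, $Y\to S_M$ and $U$ be given. We may assume that $Y\to S_M$ is Galois, with group $\Gamma$. The normalization $Z$ of $W_M$ in the function field of $Y\times_MY$ is a geometrically integral Galois cover of $W_M$ with group $\mathcal{G}=(\Gamma\times\Gamma)\rtimes\langle\theta\rangle$. Above the reduced subschemes it agrees with $Y\times_MY$.

As $W_{\bar K}$ is simply connected, purity of the branch locus shows that $\mathcal{G}$ is generated by the inertia groups of the ramification divisors. The image of such a divisor in $W_{\bar K}$ consists either of the nonreduced subschemes or of the subschemes that meet a fixed curve. Its class $\beta$ is thus a positive multiple of $\delta$ or of $H$, and $q(\beta,\eta)>0$. For an ample class $h$ the Fujiki relation gives $\beta\cdot\eta^2\cdot h=2q(\beta,\eta)q(h,\eta)>0$. So every ramification divisor dominates $\PP^2$.

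Let $Z_{\bar K}\to B'\to\PP^2$ be the Stein factorization. An inertia group fixes pointwise a divisor that dominates $B'$, so it acts trivially on $B'$. Hence $\mathcal{G}$ acts trivially on $B'$, and $B'=\PP^2$ because $f$ has connected fibers. It follows that for general $b$ the fiber $Z_b$ is normal and geometrically integral, and that $Z_b\to(W_b)_M$ is a Galois cover whose group $\mathcal{G}$ is generated by stabilizers of points.

By Lemma~\ref{lem:dense} we can choose such a $b\in\PP^2(K)$ for which $W_b$ is an abelian surface with dense $K$-points and contains reduced subschemes supported in $U$. By Remark~\ref{rem:stab}, Theorem~\ref{thm:CDJLZ} applies over $M$ with $\Omega=W_b(K)$. It gives $z=\{x,x'\}\in W_b(K)$ with $x\neq x'$ in $U$ such that $Z_z$ is integral. The points $x,x'$ are defined over $K^{[2]}$, and Lemma~\ref{lem:commutator} completes the proof.
\end{proof}

\begin{remark}
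For a curve $C$ of genus at least $3$ without automorphisms, $W(C,1)$ is birational to a surface in the Jacobian that generates it. Its rational points are not dense, by Faltings' theorem on subvarieties of abelian varieties. So Proposition~\ref{prop:transfer} does not apply to such curves.
\end{remark}

\section{Torsion fields of abelian varieties}\label{sec:tor}

\noindent
Torsion fields are in general far from abelian. However, $(\mathrm{H}_e)$ allows an arbitrary finite extension $M/K$, and condition $(*)$ only involves Galois groups of bounded exponent. So the following theorem is all that we need.

\begin{theorem}[{Checcoli--Dill \cite[Theorem 1]{CD}}]\label{thm:CD}
Let $A$ be an abelian variety over a number field $k$ and let $r\geq1$. There is a finite extension $M/k$ such that every Galois subextension of $k(A_{\tor})/k$ of exponent at most $r$ is contained in $M^{\ab}$.
\end{theorem}

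\begin{proof}[Proof of Theorem \ref{thm:tor}]
By Propositions~\ref{prop:sextic} and \ref{prop:elliptic}, $X$ is birational to a $\Q$-variety that satisfies $(\mathrm{H}_2)$, and $\Q^{[2]}\subseteq L$ by assumption. By Lemma~\ref{lem:reduction} it suffices to check $(*)$.

Let $K_1\subseteq L$ be a number field, let $r\geq1$, and put $k_1=kK_1$. Let $M/k_1$ be given by Theorem~\ref{thm:CD} for $A_{k_1}$ and $r$. Suppose that the Galois closure of $\alpha\in L$ over $K_1$ has exponent dividing $r$. Then so does its Galois closure over $k_1$, and the latter lies in $k_1(A_{\tor})$. Hence $\alpha\in M^{\ab}$.

If $A\neq0$, then $k(A_{\tor})$ contains all roots of unity by the Weil pairing, see \cite[Lemma 5.1]{BFP}. So it contains $\Q^{[2]}$, and we may take $L=k(A_{\tor})$.
\end{proof}

\begin{remark}
Some lower bound on $L$ is necessary in Theorem~\ref{thm:tor}, since a curve of genus $2$ has only finitely many points over a number field.
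\end{remark}

\end{document}
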